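\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pb}{\mathbb{P}}

\title{Correlation inequalities for linear extensions, by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak proved that deletions of two minimal elements of a poset affect the
number of linear extensions independently, up to a factor of two. Their upper
bound comes from the combinatorial atlas, and their lower bound from Fishburn's
inequality. We prove both bounds in about a page, using only the recurrence
over minimal elements. A separate elementary argument proves their refinement
in which the position of one element is prescribed.
\end{abstract}

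\maketitle

\section{Introduction}\label{s:intro}

Anyone who counts linear extensions by hand begins by asking which element
comes first. The resulting recurrence is slow for computing and looks useless
for proving inequalities, so the subject has learned to borrow its tools from
convex geometry and statistical physics. In this paper we show that for one
basic correlation inequality, the recurrence is enough.

\subsection{Linear extensions}\label{ss:intro-LE}
Let $P=(X,\prec)$ be a poset on $n$ elements. Write $\Ec(P)$ for the set of its
\emph{linear extensions}, the order-preserving bijections
$f:X\to\{1,\ldots,n\}$, and put $e(P):=|\Ec(P)|$. Our subject is the following
theorem.

\begin{thm}[{Chan--Pak \cite[Thm~1.1]{CP2}}]\label{t:main}
For every poset $P$ on $n\ge 2$ elements and all distinct minimal elements
$x,y$ of $P$, we have:
\begin{equation}\label{eq:main}
\frac{n}{n-1}\ \le\ \frac{e(P)\cdot e(P-x-y)}{e(P-x)\cdot e(P-y)}\ \le\ 2.
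\end{equation}
\end{thm}

In our proof, the constant $2$ counts the two orders in which $x$ and $y$ can
appear. Each order satisfies the bound with constant $1$:
\begin{equation}\label{eq:half}
\bigl|\{f\in\Ec(P)\,:\,f(x)<f(y)\}\bigr|\ \le\ \frac{e(P-x)\cdot e(P-y)}{e(P-x-y)}\,.
\end{equation}

\subsection{Stanley type refinement}\label{ss:intro-Stanley}
Fix $a\in X$. Let $\Ec_k(P)$ be the set of $f\in\Ec(P)$ with $f(a)=k$, and put
$e_k(P):=|\Ec_k(P)|$. Chan and Pak derive their upper bound from the next
result. We do not need it for Theorem~\ref{t:main}, but it too has an
elementary proof.\footnote{The hypothesis is written as $x,y\in\min(X-a)$ in
\cite{CP2}. We read it as the proof there requires: that proof places $x$ and
$y$ in the first position, so they are minimal in $P$.}

\begin{thm}[{Chan--Pak \cite[Thm~6.3]{CP2}}]\label{t:strong}
Let $x,y$ be distinct minimal elements of $P$, both different from $a$, and let
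$1\le k\le n-2$. Then:
\begin{equation}\label{eq:strong}
e_k(P)\cdot e_k(P-x-y)\ \le\ 2\,e_k(P-x)\cdot e_k(P-y).
\end{equation}
\end{thm}

\subsection{Background and historical remarks}\label{ss:intro-back}
The lower bound in \eqref{eq:main} is a case of \emph{Fishburn's inequality}
\cite{Fis}. Its standard proofs apply the FKG or the Ahlswede--Daykin inequality
to a lattice of order-preserving maps, following Shepp \cite{She}. Brightwell
and Trotter \cite{BT} gave combinatorial proofs of correlation results of
Fishburn and Shepp that avoid these tools. Brightwell and Luczak \cite{BL} use
Fishburn's inequality in the form that matters here: deleting a minimal element
makes every other element at least as likely to come first.

The proof of the upper bound in \cite{CP2} starts from the theorem that a
certain matrix of extension counts has at most one positive eigenvalue
\cite[Prop.~14.9]{CP1}, established by the \emph{combinatorial atlas}. A
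three-vector inequality for such matrices gives Theorem~\ref{t:strong}, which
is then specialized. One can also obtain the upper bound by applying the local
Loomis--Whitney inequality \cite{GHP} to the order polytope; that route rests on
Brunn--Minkowski theory. In \cite[\S8.2]{CP2}, Chan and Pak invite the reader to
find an elementary proof, having given one when $x$ and $y$ are the only minimal
elements.

The closest work in method is by Virtanen \cite{Vir}, who derives
\emph{Stanley's inequality} \cite{Sta} and a strengthening of it from Fishburn's
inequality, by coupling Markov chains on order ideals. The mass balance
\eqref{eq:mass} below appears in \cite[\S3]{Vir}, where its terms are
nonnegative by Fishburn's inequality; see also \cite[Lemma~4.4]{Haq}.

\subsection{Discussion}\label{ss:intro-disc}
The proof of Theorem~\ref{t:main} consists of three observations. First, the
mass balance can be used inside an induction, and then it \emph{proves} the
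lower bound with constant $1$. Second, this weak lower bound implies the upper
bound. Third, it improves itself to $n/(n-1)$ when a long chain is added to the
poset. We use no eigenvalues, no convexity and no outside correlation inequality.

\subsection{Paper structure}\label{ss:intro-structure}
After the notation of Section~\ref{s:notation}, the entire proof of
Theorem~\ref{t:main} is in Section~\ref{s:proof}. Section~\ref{s:strong} is
independent of it and proves Theorem~\ref{t:strong}. The final remarks in
Section~\ref{s:finrem} treat the equality case of the upper bound and the
subset inequalities of \cite{CP2}.

\section{Notations}\label{s:notation}

Let $[n]=\{1,\ldots,n\}$. We write $S-z$ and $S+z$ for removing and adding an
element. All subposets are induced, $\min(Q)$ is the set of minimal elements of
$Q$, and $e(\varnothing)=1$. The disjoint union of $Q$ with an $m$-element chain
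is denoted $Q+C_m$.

Sorting the linear extensions of a nonempty poset $Q$ by their first element gives
\begin{equation}\label{eq:rec}
e(Q)\ =\ \sum_{z\in\min(Q)}e(Q-z).
\end{equation}
Put $p_Q(z):=e(Q-z)/e(Q)$ if $z\in\min(Q)$, and $p_Q(z):=0$ otherwise. This is
the probability that $z$ comes first, so $\sum_z p_Q(z)=1$.

\section{Proof of the correlation inequality}\label{s:proof}

Throughout this section, $x$ and $y$ are distinct minimal elements of an
arbitrary poset $P=(X,\prec)$ on $n$ elements.

\subsection{Positive correlation}\label{ss:proof-weak}

\begin{lemma}\label{l:weak}
We have $e(P-x)\,e(P-y)\le e(P)\,e(P-x-y)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=2$ the claim is $1\le 2$, so let $n\ge3$.
For a subposet $Q$ containing $x$, put $r(Q):=e(Q)/e(Q-x)$. We must show that
$r(P-y)\le r(P)$. Dividing \eqref{eq:rec} by $e(Q-x)$ gives
\begin{equation}\label{eq:r}
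r(Q)\ =\ 1\,+\sum_{z\in\min(Q)-x}p_{Q-x}(z)\;r(Q-z).
\end{equation}

Write $p:=p_{P-x}$ and $q:=p_{P-x-y}$. Then $p(z)\le q(z)$ for every
$z\in X-x-y$. Indeed, either $p(z)=0$, or this is the inductive hypothesis for
$P-x$ and its minimal elements $y,z$. Since $p$ and $q$ both sum to $1$, we have
\begin{equation}\label{eq:mass}
\sum_{z\in X-x-y}\bigl(q(z)-p(z)\bigr)\ =\ p(y),
\qquad\text{with all terms nonnegative.}
\end{equation}

Let $S:=\min(P-y)-x$. For $z\in S$, apply the inductive hypothesis to $P-z$ with
the pair $x,y$, and to $P-y$ with the pair $x,z$. This gives
\[
r(P-y-z)\le r(P-z)\qquad\text{and}\qquad r(P-y-z)\le r(P-y).
\]
Now take \eqref{eq:r} for $Q=P-y$, and split $q$ as $p+(q-p)$:
\begin{align*}
r(P-y)\ &=\ 1+\sum_{z\in S}q(z)\,r(P-y-z)\\
&\le\ 1+\sum_{z\in S}p(z)\,r(P-z)\,+\,\sum_{z\in S}\bigl(q(z)-p(z)\bigr)\,r(P-y)\\
&\le\ 1+\sum_{z\in S}p(z)\,r(P-z)\,+\,p(y)\,r(P-y).
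\end{align*}
The elements $z\in S$ with $p(z)>0$ are those minimal in both $P-x$ and $P-y$,
that is, the elements of $\min(P)-x-y$. So the last line equals $r(P)$,
by \eqref{eq:r} for $Q=P$.
\end{proof}

\subsection{The upper bound}\label{ss:proof-upper}
Let $N(P)$ be the number of $f\in\Ec(P)$ with $f(x)<f(y)$, and put
$\rho(P):=e(P-x)/e(P-x-y)$. We prove \eqref{eq:half}, which reads
$N(P)\le\rho(P)\,e(P-y)$, by induction on $n$. For $n=2$ both sides equal $1$.

Let $T:=\min(P)-x-y$. For $z\in T$, Lemma~\ref{l:weak} for $P-x$ and the pair
$y,z$ says that $\rho(P-z)\le\rho(P)$. A linear extension counted by $N(P)$ begins
with $x$ or with an element of $T$. Therefore,
\begin{equation}\label{eq:upper}
\begin{aligned}
N(P)\ &=\ e(P-x)+\sum_{z\in T}N(P-z)
\ \le\ e(P-x)+\sum_{z\in T}\rho(P-z)\,e(P-y-z)\\
&\le\ \rho(P)\Bigl(e(P-y-x)+\sum_{z\in T}e(P-y-z)\Bigr)
\ \le\ \rho(P)\,e(P-y),
\end{aligned}
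\end{equation}
where the last step uses \eqref{eq:rec} and $T+x\subseteq\min(P-y)$.
Adding \eqref{eq:half} to the same inequality with $x$ and $y$ interchanged
gives the upper bound in \eqref{eq:main}.

\subsection{The lower bound}\label{ss:proof-lower}
Apply Lemma~\ref{l:weak} to $P+C_m$. Since
$e(Q+C_m)=\binom{|Q|+m}{m}\,e(Q)$ for every poset $Q$, we get
\[
\frac{e(P)\cdot e(P-x-y)}{e(P-x)\cdot e(P-y)}
\ \ge\ \frac{\binom{n+m-1}{m}^2}{\binom{n+m}{m}\binom{n+m-2}{m}}
\ =\ \frac{n}{n-1}\cdot\frac{n+m-1}{n+m}\,.
\]
Letting $m\to\infty$ completes the proof of Theorem~\ref{t:main}. \qed

\section{Proof of the Stanley type refinement}\label{s:strong}

Here we replace the induction by a coupling. We obtain it by Holley's method
\cite{Hol}, as a stationary distribution of two Markov chains run together.
Virtanen \cite{Vir} uses this method to compare two positions of $a$ in one
poset. We compare two posets with $a$ in the same position. Our chain is a
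variant of the adjacent transposition chain \cite{KK,Wil}, and no correlation
inequality is needed to couple it.

\subsection{The setup}\label{ss:strong-setup}
The facts in this subsection are known, cf.\ \cite{CPP}.
Let $\alpha(P)$ and $\beta(P)$ be the numbers of elements strictly below and
strictly above $a$. Choose a linear extension $h$ of $P-a$, viewed as a word,
that consists of three blocks: the elements below $a$, then those incomparable
to $a$, then those above $a$. If $\alpha(P)<k\le n-\beta(P)$, then inserting $a$
into $h$ at position $k$ gives an element $h_k\in\Ec_k(P)$. No other position of
$a$ is possible, so
\begin{equation}\label{eq:support}
e_k(P)>0\quad\Longleftrightarrow\quad \alpha(P)<k\le n-\beta(P).
\end{equation}

Let $s<t$ be consecutive members of $[n]-k$, so that $t=s+1$ or
$(s,t)=(k-1,k+1)$. The \emph{swap} $\tau_{st}$ exchanges the values $s$ and $t$ in
$f\in\Ec_k(P)$ if the result is a linear extension, and fixes $f$ otherwise.
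It is an involution of $\Ec_k(P)$.

\begin{lemma}\label{l:connected}
Any two elements of $\Ec_k(P)$ are connected by a sequence of swaps.
\end{lemma}

\begin{proof}
Let $f\ne h_k$. For some consecutive $s<t$, the element $v=f^{-1}(t)$ precedes
$u=f^{-1}(s)$ in $h$. So $u$ and $v$ are incomparable. If $s<k<t$, then
$u$ is not in the last block of $h$ and $v$ is not in the first, so both are in
the middle block. In either case $\tau_{st}$ moves $f$, and it lowers the number
of pairs in $X-a$ that $f$ and $h$ order differently. Repeating this leads
to $h_k$.
\end{proof}

\subsection{The coupling}\label{ss:strong-coupling}
Let $y\in\min(P)-a$. For $f\in\Ec(P)$ and $g\in\Ec(P-y)$, write $g\le f$ if
$g(z)\le f(z)$ for all $z\in X-y$.

\begin{lemma}\label{l:coupling}
If $e_k(P)$ and $e_k(P-y)$ are positive, then a uniform $f\in\Ec_k(P)$ and a
uniform $g\in\Ec_k(P-y)$ can be coupled so that $g\le f$.
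\end{lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(f,g)\in\Ec_k(P)\times\Ec_k(P-y)$ with $g\le f$.
It is nonempty: insert $a$ at position $k$ into $h$, and into $h$ with $y$
deleted. This settles the case $n=2$, so let $n\ge3$.

Take $(f,g)\in\Omega$ and consecutive $s<t$ in $[n]-k$. Put $f':=\tau_{st}f$ and
$g':=\tau_{st}g$, with $g':=g$ when $t=n$. We claim that
\begin{equation}\label{eq:claim}
\text{if }\ g'\not\le f',\quad\text{then }\ g'\le f\ \text{ and }\ g\le f'.
\end{equation}
Only the values $s,t$ are moved, and only $a$ can have a value between them.
Hence, for all $F\in\{f,f'\}$, $G\in\{g,g'\}$ and $z\ne y$,
\begin{equation}\label{eq:violation}
G(z)>F(z)\quad\Longrightarrow\quad F(z)=s\ \text{ and }\ G(z)=t.
\end{equation}
Suppose $g'\not\le f'$. By \eqref{eq:violation}, there are elements $u,v,w$ with
\[
f'(v)=s,\quad f'(u)=t,\qquad g'(w)=s,\quad g'(v)=t.
\]
Since $u,w\notin\{v,a\}$, it also follows from \eqref{eq:violation} that
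$f'(w)\ge t$, and that either $u=y$ or $g'(u)\le s$. As $y$ is minimal, we
conclude that $w\not\prec v$ and $v\not\prec u$. If $s<k<t$, then for the same
reasons $w\not\prec a$ and $a\not\prec u$, while $v$ is incomparable to $a$
because $f'(v)<k<g'(v)$. Thus $\tau_{st}$ moves both $f'$ and $g'$. It is an
involution, so $f(v)=t$ and $g(v)=s$. Now $f$ and $g'$ both have $v$ in position
$t$, while $f'$ and $g$ both have $v$ in position $s$. By \eqref{eq:violation},
this proves \eqref{eq:claim}.

Define a Markov chain on $\Omega$ as follows. Choose the consecutive pair $s<t$
uniformly and toss a fair coin. If $g'\le f'$, the coin selects between $(f,g)$
and $(f',g')$. Otherwise it selects between $(f,g')$ and $(f',g)$. Each coordinate
on its own is the Markov chain that applies a random swap with probability
$\frac12$. That chain is symmetric, and irreducible by Lemma~\ref{l:connected},
so its only stationary distribution is uniform. Hence any stationary
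distribution of the chain on the finite set $\Omega$ is the desired coupling.
\end{proof}

The next lemma uses the same adjacent exchange identity as \cite[\S7.2]{Vir}.

\begin{lemma}\label{l:ratio}
If all four numbers below are positive, then
\[
\frac{e_{k-1}(P)}{e_{k-1}(P-y)}\ \le\ \frac{e_k(P)}{e_k(P-y)}\,.
\]
\end{lemma}

\begin{proof}
Exchanging the values $k-1$ and $k$ is a bijection between
\[
\{f\in\Ec_{k-1}(P): f(v)>k\ \text{ for all } v\succ a\}
\quad\text{and}\quad
\{f\in\Ec_{k}(P): f(v)<k-1\ \text{ for all } v\prec a\}.
\]
Call their common size $c(P)$. It is positive, since $h_{k-1}$ lies in the first
set; likewise $c(P-y)>0$. When $g\le f$, the first condition passes from $g$
to $f$ (note that $y\not\succ a$), and the second passes from $f$ to $g$.
Lemma~\ref{l:coupling} at positions $k-1$ and $k$ therefore gives
\[
\frac{e_{k-1}(P)}{e_{k-1}(P-y)}\ \le\ \frac{c(P)}{c(P-y)}\ \le\ \frac{e_k(P)}{e_k(P-y)}\,.
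\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:strong}}\label{ss:strong-proof}
Put $R:=P-x$ and $Q:=P-x-y$. We may assume that $e_k(P)$ and $e_k(Q)$ are
positive. We have $\alpha(Q)\le\alpha(R)\le\alpha(P)$, and $\beta$ is the same for
all three posets. So \eqref{eq:support} shows that $e_k(R)>0$, and that
$e_{k-1}(R)>0$ implies $e_{k-1}(Q)>0$. Let $N_k$ be the number of linear
extensions in $\Ec_k(P)$ in which $x$ precedes $y$. By symmetry, it suffices to prove
\begin{equation}\label{eq:half-k}
N_k\ \le\ \frac{e_k(R)}{e_k(Q)}\cdot e_k(P-y).
\end{equation}

We count the ways to reinsert $x$, as in \cite[\S6.3]{CP2}. Let
$A:=\{v\in X:v\succ x\}$. For $f\in\Ec(R)$ and $g\in\Ec(Q)$, put
\[
\ell(f):=\min f(A+y),\qquad m(g):=\min g(A),
\]
with $m(g):=n-1$ if $A$ is empty. The element $x$ can be inserted into $g$ at
exactly the positions $1,\ldots,m(g)$. It can be inserted into $f$, ahead of $y$,
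at exactly the positions $1,\ldots,\ell(f)$. For $a$ to end up in position $k$,
either it starts at $k$ and $x$ goes after it, or it starts at $k-1$ and $x$ goes
before it. Setting $\varphi_k(i):=\max\{i-k,0\}$ and
$\varphi_{k-1}(i):=\min\{i,k-1\}$, we obtain
\[
N_k=\sum_{j=k-1}^{k}\ \sum_{f\in\Ec_j(R)}\varphi_j\bigl(\ell(f)\bigr),
\qquad
e_k(P-y)=\sum_{j=k-1}^{k}\ \sum_{g\in\Ec_j(Q)}\varphi_j\bigl(m(g)\bigr).
\]
If $g\le f$, then $f^{-1}(i)=g^{-1}(i)$ for all $i<f(y)$, by induction on $i$.
Hence $\ell(f)\le m(g)$. Both functions $\varphi_j$ are nonnegative and
nondecreasing. So for each $j\in\{k-1,k\}$ with $e_j(R)>0$,
Lemmas~\ref{l:coupling} and~\ref{l:ratio} applied to $R$ give
\[
\sum_{f\in\Ec_j(R)}\varphi_j\bigl(\ell(f)\bigr)
\ \le\ \frac{e_j(R)}{e_j(Q)}\sum_{g\in\Ec_j(Q)}\varphi_j\bigl(m(g)\bigr)
\ \le\ \frac{e_k(R)}{e_k(Q)}\sum_{g\in\Ec_j(Q)}\varphi_j\bigl(m(g)\bigr).
\]
If $e_j(R)=0$, the inequality between the outer terms is trivial. Summing over
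$j$ gives \eqref{eq:half-k}. \qed

\section{Final remarks}\label{s:finrem}

\subsection{}\label{ss:finrem-equality}
Equality conditions for \eqref{eq:main} are asked for in \cite[\S8.9]{CP2}. For the
upper bound they can be read off the proof: \emph{equality holds if and only if
every element of $X-x-y$ lies above both $x$ and $y$}. Sufficiency is clear.
Conversely, equality forces equality throughout \eqref{eq:upper}. The lower bound
in \eqref{eq:main} gives $\rho(P-z)<\rho(P)$ for all $z\in T$, so $T$ is empty. The
last step of \eqref{eq:upper} then gives $\min(P-y)=\{x\}$. By symmetry,
$\min(P-x)=\{y\}$.

\subsection{}\label{ss:finrem-subsets}
The other new theorems in the introduction of \cite{CP2} all follow from
Theorem~\ref{t:main}, so they no longer depend on the atlas. For Theorems~1.2
and~1.8 there, the deduction is in \cite[\S6.3]{CP2}. For the rest, let
$f\in\Ec(P)$ be uniform, let $A,B,C\subseteq\min(P)$ be disjoint, and let
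$A{\uparrow}$ be the set of elements weakly above some element of $A$. Put
\begin{gather*}
\pi(A):=\Pb[1\in f(A)],\qquad \pi(A,B):=\Pb[1\in f(A),\,2\in f(B)],\\
\sigma(A):=\Pb[1\in f(A),\,2\in f(A{\uparrow})].
\end{gather*}
Clearing denominators in \eqref{eq:main} and summing over $x\in A$, $y\in B$ gives
\begin{equation}\label{eq:subsets}
\pi(A)\,\pi(B)\ \le\ \pi(A,B)\,=\,\pi(B,A)\ \le\ 2\,\pi(A)\,\pi(B).
\end{equation}
Hence $\sigma(A)=\pi(A)-\pi\bigl(A,\min(P)\smallsetminus A\bigr)\le\pi(A)^2$, and so
\[
\sigma(A)\,\sigma(B)\le\pi(A,B)^2,\qquad
\sigma(C)\,\pi(A,B)\le2\,\pi(A,C)\,\pi(B,C).
\]
These are Theorem~1.9 and the first part of Theorem~1.10 in \cite{CP2}. For the
second part, the ratios in that theorem with $A$ and with $B$ in the role of $C$
have product $\sigma(A)\sigma(B)/\pi(A,B)^2\le1$, so one of them is at most $1$.
Finally, for any $D\subseteq X$, apply \eqref{eq:subsets} to
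$A=\min(P)\smallsetminus D$ and $B=\min(P)\cap D$. This gives
\[
\Pb[1\notin f(D),\,2\in f(D)]\ \ge\ \Pb[1\notin f(D)]\cdot\Pb[1\in f(D)],
\]
and both inequalities of \cite[Thm~1.6]{CP2} are rearrangements of this one.

\subsection{}\label{ss:finrem-Stanley}
If $P$ is obtained from $Q$ by adding a least element $y$, then
$e_k(P)=e_{k-1}(Q)$. In this case Lemma~\ref{l:ratio}, together with
\eqref{eq:support}, is Stanley's inequality
$e_{k-2}(Q)\,e_k(Q)\le e_{k-1}(Q)^2$. Theorem~\ref{t:strong} reduces to the same
inequality when $x$ and $y$ lie below all other elements. This suggests why
Theorem~\ref{t:main} is so much easier to prove directly than by way of its
refinement.

\begin{thebibliography}{GHP}

\bibitem[BL]{BL}
G.~Brightwell and M.~Luczak, Order-invariant measures on causal sets,
\emph{Ann. Appl. Probab.} \textbf{21} (2011); arXiv:0901.0240.

\bibitem[BT]{BT}
G.~Brightwell and W.~T.~Trotter, A combinatorial approach to correlation
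inequalities, \emph{Discrete Math.} \textbf{257} (2002), 311--327.

\bibitem[CP1]{CP1}
S.~H.~Chan and I.~Pak, Log-concave poset inequalities,
\emph{J. Assoc. Math. Res.} \textbf{2} (2024), 53--153.

\bibitem[CP2]{CP2}
S.~H.~Chan and I.~Pak, Correlation inequalities for linear extensions,
\emph{Adv. Math.} \textbf{458} (2024); arXiv:2211.16637.

\bibitem[CPP]{CPP}
S.~H.~Chan, I.~Pak and G.~Panova, Effective poset inequalities,
\emph{SIAM J. Discrete Math.} \textbf{37} (2023); arXiv:2205.02798.

\bibitem[Fis]{Fis}
P.~C.~Fishburn, A correlational inequality for linear extensions of a poset,
\emph{Order} \textbf{1} (1984), 127--137.

\bibitem[GHP]{GHP}
A.~Giannopoulos, M.~Hartzoulaki and G.~Paouris, On a local version of the
Aleksandrov--Fenchel inequality for the quermassintegrals of a convex body,
\emph{Proc. Amer. Math. Soc.} \textbf{130} (2002), 2403--2412.

\bibitem[Haq]{Haq}
A.~Haqi, On the gap of finite posets, preprint (2026); arXiv:2608.12678.

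\bibitem[Hol]{Hol}
R.~Holley, Remarks on the FKG inequalities,
\emph{Comm. Math. Phys.} \textbf{36} (1974), 227--231.

\bibitem[KK]{KK}
A.~Karzanov and L.~Khachiyan, On the conductance of order Markov chains,
\emph{Order} \textbf{8} (1991), 7--15.

\bibitem[She]{She}
L.~A.~Shepp, The FKG inequality and some monotonicity properties of partial orders,
\emph{SIAM J. Algebraic Discrete Methods} \textbf{1} (1980), 295--299.

\bibitem[Sta]{Sta}
R.~P.~Stanley, Two combinatorial applications of the Aleksandrov--Fenchel
inequalities, \emph{J. Combin. Theory, Ser.~A} \textbf{31} (1981), 56--65.

\bibitem[Vir]{Vir}
J.~Virtanen, An inclusion coupling of prefix laws and the Chan--Pak rank
inequality for all finite posets, preprint (2026); arXiv:2610.25227.

\bibitem[Wil]{Wil}
D.~B.~Wilson, Mixing times of lozenge tiling and card shuffling Markov chains,
\emph{Ann. Appl. Probab.} \textbf{14} (2004), 274--325.

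\end{thebibliography}

\end{document}
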